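\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Aut{\textnormal{Aut}}

\begin{document}

\title{Counting subgraphs with truncated Gromov products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Count the copies of a finite connected graph in the balls of a locally finite,
vertex-transitive hyperbolic graph. Calegari and Fujiwara \cite{CF} proved that the
resulting power series has only finitely many opposite series in the sense of Saito
\cite{Sa,Sa2}. This note gives a short proof of their theorem
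(Theorem~\ref{main}, Corollary~\ref{hyp}).

The original argument has two halves. Rationality of the series is proved with an
automaton whose states record the lengths of fellow-traveling paths. Purely
exponential growth is then proved with Patterson--Sullivan measures. We replace the
automaton by a double count of edges, after sorting the vertices by a truncated Gromov
product (Theorem~\ref{rational}). The second half turns out to be unnecessary, because
monotonicity of the coefficients can take its place. The whole proof is
\S\ref{section:rational} together with \S\ref{subsection:proof}. Apart from thin triangles, it uses
only Fekete's lemma, partial fractions and the Perron--Frobenius theorem.

Two further sections are not needed for the main theorem. In \S\ref{section:growth} we
recover the growth estimate of \cite{CF} without using measures or rationality. In
\S\ref{section:period} we show that one period serves for all subgraphs, which proves a
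conjecture of Saito left open in \cite{CF}.

\subsection{Earlier work}

The plan of sorting vertices into finitely many types is Cannon's \cite{Ca}, and
Lemma~\ref{finite} is a thickened form of his lemma on cone types. The weights
$1/(\text{number of parents})$ and the appeal to Perron--Frobenius both occur in
\cite{CF}; the latter is a classical way to locate the dominant poles of a series
given by a non-negative matrix (compare Berstel \cite{Be}). Antol\'\i n \cite{An} gave
another proof of rationality, again by an automaton, which covers the larger class of
graphs with the falsification by fellow traveler property. For groups, Valiunas
\cite{Va} derived the growth estimate from rationality without measures, and we borrow
his counting lemma in \S\ref{section:growth}.

\section{Hyperbolike graphs and their counting series}\label{section:definitions}

The Gromov product is
$$(y|z)_v=\tfrac12\bigl(d(v,y)+d(v,z)-d(y,z)\bigr).$$
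It lies between $0$ and $\min\{d(v,y),d(v,z)\}$, and $(y|z)_v+(v|z)_y=d(v,y)$.
We write $[y,z]$ for any geodesic from $y$ to $z$.

\begin{definition}[hyperbolike graph, \cite{CF}]
A graph $X$ is {\em hyperbolike} if it is connected, locally finite, vertex-transitive
and Gromov hyperbolic.
\end{definition}

We use hyperbolicity in the standard form of thin triangles
\cite[III.H.1.17]{BH}: there is an integer $\delta\ge1$ such that
\begin{equation}\label{thin}
p\in[v,y],\quad q\in[v,z],\quad d(v,p)=d(v,q)\le (y|z)_v
\quad\Longrightarrow\quad d(p,q)\le\delta.
\end{equation}
Let $v,y,z$ be vertices and put $j=\lceil (y|z)_v\rceil$. Since $d(y,v)-j\le(v|z)_y$,
applying \eqref{thin} at the corner $y$ shows that
\begin{equation}\label{near}
\text{the vertex of $[y,z]$ at distance $d(y,v)-j$ from $y$ is within $j+\delta$ of $v$.}
\end{equation}

\begin{example}
Cayley graphs of hyperbolic groups are hyperbolike. There are also hyperbolike graphs
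on which no discrete group of automorphisms acts cocompactly
\cite[Example~2.4]{CF}, so the theory of automatic groups does not apply directly.
\end{example}

From now on $X$ is hyperbolike and $x$ is a base vertex. Let $X_n$ be the full subgraph
on the vertices within $n$ of $x$, and let $X_{=n}$ be the set of vertices at distance
exactly $n$. Transitivity gives $|X_{m+n}|\le|X_m||X_n|$, so by Fekete's lemma the limit
$$\lambda=\lim |X_n|^{1/n}\ge1$$
exists. If $X$ is infinite the same argument applies to spheres. The limit is again
$\lambda$, since $X_n$ is a union of $n+1$ spheres, and Fekete's lemma also gives
$|X_{=n}|\ge\lambda^n$.

\begin{definition}
For a finite connected graph $Y$, let $(Y|X_n)$ be the number of embeddings of $Y$ as a
full (that is, induced) subgraph of $X_n$, and put
$$b_Y(t)=\sum_{n\ge0}(Y|X_n)\,t^n.$$
When $Y$ is a point we write $b_x(t)$. The {\em sphere series} is
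$\sum|X_{=n}|t^n=(1-t)b_x(t)$.
\end{definition}

\begin{theorem}[Rationality]\label{rational}
If $X$ is hyperbolike and $Y$ is finite and connected, then $b_Y(t)$ is a rational
function.
\end{theorem}

For Cayley graphs this is due to Epstein, Iano-Fletcher and Zwick \cite{EIZ}, and in
general to Calegari and Fujiwara \cite{CF}.

\section{Proof of rationality}\label{section:rational}

We want to give each vertex $v$ a label, from a finite list, which determines the labels
of the next vertices out from $x$. The obvious candidate is the function
$d(x,\cdot)-d(x,v)$ on a ball about $v$. The trouble is that the ball about the next
vertex sticks out of this one, and it is not clear how to fill in the missing values.
This is what the ``tournaments'' of \cite{CF} are designed to handle. We keep a function
on all of $X$ instead, and cut off its {\em values}. It can then be updated by an identity
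valid in every metric space, and hyperbolicity is needed only to see that the list is
finite.

Fix an integer $r\ge1$.

\begin{lemma}[Finitely many truncations]\label{finite}
Let $v$ be a vertex. As $y$ ranges over the vertices of $X$, only finitely many
functions $z\mapsto\min\{(y|z)_v,r\}$ on the vertices of $X$ arise.
\end{lemma}

\begin{proof}
Put $k=r+\delta$, and let $B$ be the set of vertices within $k+\delta$ of $v$. On $B$ the
function $(y|\cdot)_v$ takes values in $\frac12\mathbb Z\cap[0,k+\delta]$, so it has
finitely many possible restrictions to $B$. Suppose that $y$ and $y'$ give the same
restriction; equivalently, $d(y',\cdot)-d(y,\cdot)$ is constant on $B$. By symmetry it is
enough to show that $(y'|z)_v\ge\min\{(y|z)_v,r\}$ for every vertex $z$.

If $(y|z)_v\le k$, then $[y,z]$ contains a vertex $w\in B$ by \eqref{near}. Hence
$$d(y',z)-d(y,z)\le d(y',w)-d(y,w)=d(y',v)-d(y,v),$$
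which says that $(y'|z)_v\ge(y|z)_v$.

If $(y|z)_v>k$, let $w\in B$ be the vertex of $[v,z]$ at distance $k$ from $v$. By
\eqref{thin} we have $d(y,w)\le d(y,v)-k+\delta$. Using $w\in[v,z]$ for the first
inequality, we get
$$(y'|z)_v\ge(y'|w)_v=(y|w)_v\ge k-\delta/2\ge r.\qedhere$$
\end{proof}

\begin{definition}[type]
For a vertex $v$, put $g_v(z)=\min\{(x|z)_v,r\}$. An automorphism $\phi$ of $X$
{\em matches} $v$ with $v'$ if $\phi(v)=v'$ and $g_{v'}\circ\phi=g_v$. The existence of
such a $\phi$ is an equivalence relation on vertices, whose classes we call {\em types}.
\end{definition}

The zero set of $g_v$ is Cannon's cone at $v$. There are finitely many types. Indeed,
choose automorphisms $\phi_v$ with $\phi_v(v)=x$. By Lemma~\ref{finite} there are finitely
many functions $g_v\circ\phi_v^{-1}=\min\{(\phi_v(x)|\cdot)_x,r\}$, and if $v$ and $v'$
give the same one, then $\phi_{v'}^{-1}\phi_v$ matches them.

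If $v$ and $w$ are adjacent and $d(x,w)=d(x,v)+1$, call $w$ a {\em child} of $v$, and $v$
a {\em parent} of $w$.

\begin{lemma}[Matchings pass to children]\label{children}
Suppose that $\phi$ matches $v$ with $v'$. Then
\begin{enumerate}
\item $d(x,\phi(z))-d(x,v')=d(x,z)-d(x,v)$ whenever $d(v,z)\le r$, so that $\phi$ takes the
parents and children of $v$ bijectively to those of $v'$; and
\item $\phi$ matches each child $w$ of $v$ with $\phi(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $d(v,z)\le r$ then $g_v(z)=(x|z)_v$, so $d(x,z)-d(x,v)=d(v,z)-2g_v(z)$. The right side
is preserved by $\phi$, which proves (1).

Whenever $v$ lies on a geodesic from $x$ to $w$, expanding the products gives
\begin{equation}\label{cocycle}
(x|z)_w=(x|z)_v+(v|z)_w.
\end{equation}
The last term is non-negative, so $g_w(z)=\min\{g_v(z)+(v|z)_w,\,r\}$. The same formula
holds for the child $\phi(w)$ of $v'$, and (2) follows.
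\end{proof}

\begin{proof}[Proof of Theorem~\ref{rational}]
Take $r$ at least the diameter of $Y$. Let $u_n(\tau)$ be the number of vertices of type
$\tau$ in $X_{=n}$. By Lemma~\ref{children}, all vertices of type $\tau$ have the same
number $p(\tau)$ of parents, and all vertices of type $\sigma$ have the same number
$c(\sigma,\tau)$ of children of type $\tau$. Count in two ways the adjacent pairs $(v,w)$
with $v\in X_{=n}$ and $w\in X_{=n+1}$ of type $\tau$:
$$p(\tau)\,u_{n+1}(\tau)=\sum_\sigma u_n(\sigma)\,c(\sigma,\tau).$$
Put $M(\sigma,\tau)=c(\sigma,\tau)/p(\tau)$. If $p(\tau)=0$, then $\tau=\{x\}$ and
$u_{n+1}(\tau)=0$, and we put $M(\sigma,\tau)=0$. Thus $M$ is a non-negative square
matrix, and the row vectors $u_n$ satisfy $u_n=u_0M^n$.

Choose a root vertex in $Y$. An embedding $\iota:Y\to X$ which sends the root to $v$ has
image within $r$ of $v$. It lands in $X_n$ exactly when $n\ge d(x,v)+j(\iota)$, where
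$$j(\iota)=\max_{y\in Y}d(x,\iota(y))-d(x,v)\ge0.$$
By Lemma~\ref{children}(1), the polynomial $\sum_\iota t^{j(\iota)}$, summed over these
embeddings, depends only on the type $\tau$ of $v$. Call it $e_\tau(t)$, and let $e(t)$ be
the column vector with these entries. Then
\begin{equation}\label{formula}
b_Y(t)=\frac1{1-t}\sum_{n\ge0}t^n\,u_n\,e(t)=\frac{u_0\,(I-tM)^{-1}\,e(t)}{1-t},
\end{equation}
which is rational.
\end{proof}

\section{Growth estimates without boundary measures}\label{section:growth}

The second ingredient of \cite{CF} is the following estimate, which for Cayley graphs is
Coornaert's theorem \cite{Co}. We shall not use it, but it too has a short proof.

\begin{theorem}[Exponential growth]\label{exponential}
Suppose that $X$ is hyperbolike and not quasi-isometric to a point or a line. Then
$\lambda>1$, and there is a constant $C$ such that for all $n$
$$\lambda^n\le|X_{=n}|\le|X_n|\le C\lambda^n.$$
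\end{theorem}

The lower bound was noted in \S\ref{section:definitions}. We prove the upper bound assuming
that $\lambda>1$, and then check that assumption.

\subsection{The upper bound}

For $0<t<1/\lambda$ the sum $Z=\sum_z t^{d(v,z)}$ is finite, and it is independent of the
vertex $v$ by transitivity. Therefore
$$|X_{=n}|\,t^nZ=\sum_z\sum_{v\in X_{=n}}t^{d(x,v)+d(v,z)}
=\sum_z t^{d(x,z)}\sum_{v\in X_{=n}}t^{2(x|z)_v}.$$
Fix $z$ and a geodesic $[x,z]$. By \eqref{near}, every $v\in X_{=n}$ with
$\lceil(x|z)_v\rceil=j$ is within $j+\delta$ of the vertex of $[x,z]$ at distance $n-j$
from $x$. So there are at most $|X_{j+\delta}|$ such $v$ (this is the count in
\cite[Lemma~4]{Va}), and each contributes at most $t^{2j-1}\le t^{-1}\lambda^{-2j}$ to the
inner sum. Cancel $Z$ and let $t\to1/\lambda$ to obtain
$$|X_{=n}|\le\lambda^{n+1}\sum_{j\ge0}|X_{j+\delta}|\,\lambda^{-2j}.$$
The series converges because $\lambda>1$. Summing over spheres gives the bound for balls.

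\subsection{The growth rate exceeds one}

This is a standard local-to-global argument. Two applications of \eqref{thin} give
Gromov's inequality
\begin{equation}\label{four}
(y|z)_v\ge\min\{(y|w)_v,(w|z)_v\}-\delta.
\end{equation}

Put $L=6\delta+1$. Being infinite, locally finite and transitive, $X$ contains a
bi-infinite geodesic $\gamma$. Since $X$ is not quasi-isometric to a line, some vertex
$z_1$ is at distance $L$ from $\gamma$. Let $v\in\gamma$ be closest to $z_1$, and let
$z_2,z_3$ be the vertices of $\gamma$ at distance $L$ from $v$. The point of $[v,z_1]$ at
distance $k$ from $v$ is at distance $k$ from $\gamma$, so \eqref{thin} gives
$(z_i|z_j)_v\le\delta$ for $i\ne j$. By transitivity we can fix such a triple of
{\em tips} at every vertex $v$. By \eqref{four}, for any vertex $w$ at least two tips $z$
of $v$ satisfy $(w|z)_v\le2\delta$.

Call $v_0,\dots,v_m$ a {\em chain} if consecutive terms are at distance $L$ and
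$(v_{i-1}|v_{i+1})_{v_i}\le2\delta$ for $0<i<m$. In a chain,
$(v_0|v_{i+1})_{v_i}\le3\delta$ for $0\le i<m$. This is clear for $i=0$. If it holds for
$i-1$, then $(v_0|v_{i-1})_{v_i}\ge L-3\delta>3\delta$, and it follows for $i$ from
\eqref{four} with $w=v_0$. Since $(v_m|v_m)_{v_{m-1}}=L$, a chain with $m\ge1$ has
$v_m\ne v_0$.

There are at least $2^m$ chains $x=v_0,\dots,v_m$ in which each $v_{i+1}$ is a tip of
$v_i$. Any two of them, followed from the vertex where they first part, join into one
chain, so their endpoints differ. Hence $|X_{mL}|\ge2^m$ and $\lambda>1$. This completes
the proof of Theorem~\ref{exponential}. \qed

\section{Finiteness of the set of opposite series}

\subsection{Definitions and statements}

Let $P(t)=\sum a_nt^n$, where for large $n$ the coefficients are positive and the ratios
$a_{n-1}/a_n$ stay between two positive constants. Following Saito
\cite[\S11.2]{Sa}, let $\Omega(P)$ be the set of accumulation points, as $n\to\infty$, of
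the polynomials
$$\sum_{j=0}^n\frac{a_{n-j}}{a_n}\,s^j$$
in the topology of coefficientwise convergence. Its elements are the
{\em opposite series} of $P$.

For a group $G$ with finite generating set $S$, let $P_{G,S}$ be the sphere series of the
Cayley graph. To avoid dividing by zero we assume that $Y$ embeds in $X$ and that $G$ is
infinite. The condition on ratios will then come out of the proof.

\begin{theorem}[Finiteness]\label{main}
If $X$ is hyperbolike and $Y$ is finite and connected, then $\Omega(b_Y)$ is finite. If $X$
is infinite, its sphere series also has finitely many opposite series.
\end{theorem}

\begin{corollary}\label{hyp}
The set $\Omega(P_{G,S})$ is finite for every hyperbolic group $G$ and every finite
generating set $S$.
\end{corollary}

\subsection{Proof of Theorem~\ref{main}}\label{subsection:proof}

We quote one fact about matrices. It is Frobenius's theorem, applied to the irreducible
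blocks of a block triangular form.

\begin{theorem}[Perron--Frobenius {\cite[Ch.~XIII]{Ga}}]\label{PF}
If a non-negative square matrix has spectral radius $\rho>0$, then each of its eigenvalues
of modulus $\rho$ is $\rho$ times a root of unity.
\end{theorem}

Let $P(t)=\sum a_nt^n$ be $b_Y$ or the sphere series, and keep the notation of
\S\ref{section:rational}. Every vertex is the image of the root of $Y$ under the same
number $\mu\ge1$ of embeddings, so
\begin{equation}\label{compare}
\mu\,|X_{n-r}|\le(Y|X_n)\le\mu\,|X_n|\qquad(n\ge r).
\end{equation}
In both cases, then, $P$ has radius of convergence $1/\lambda$.

The spectral radius of $M$ is at most $\lambda$. Indeed, each type $\sigma$ occurs in some
sphere $X_{=m}$, so row $\sigma$ of $M^n$ is bounded entrywise by $u_mM^n=u_{m+n}$, whose
entries are at most $|X_{m+n}|$. By \eqref{formula}, each pole of $P$ is $1$ or the
reciprocal of an eigenvalue of $M$. So by Theorem~\ref{PF}, each pole on the circle
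$|t|=1/\lambda$ has the form $1/(\lambda\omega)$ with $\omega$ a root of unity. Choose $N$
with $\omega^N=1$ for all these $\omega$, and let $k+1$ be the highest order of a pole on
the circle. Partial fractions give
\begin{equation}\label{asymptotic}
a_n=(c_n+o(1))\,n^k\lambda^n,
\end{equation}
where $c_n$ is a non-trivial linear combination of the sequences $\omega^n$. Thus $c_n$ has
period $N$ and is not identically zero, and $c_n\ge0$ because $a_n\ge0$.

In fact every $c_n$ is positive. For $b_Y$ we have $a_n\le a_{n+1}$, whence
$c_n\le\lambda c_{n+1}$. For the sphere series we have $a_{n+1}\le|X_{=1}|\,a_n$, whence
$\lambda c_{n+1}\le|X_{=1}|\,c_n$. In either case, if one $c_n$ vanished then by
periodicity they all would.

Now let $n\to\infty$ in the residue class of $i$ mod $N$. For each fixed $j$,
\eqref{asymptotic} gives
$$\frac{a_{n-j}}{a_n}\longrightarrow\lambda^{-j}\,\frac{c_{i-j}}{c_i}>0,$$
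with subscripts read mod $N$. The factor $n^k$ has dropped out, which is why we did not
need to know that $k=0$. The polynomials defining $\Omega(P)$ therefore converge along each
residue class, and $\Omega(P)$ has at most $N$ elements. Taking $X$ to be a Cayley graph
gives Corollary~\ref{hyp}. \qed

\section{A common period}\label{section:period}

The matrix $M=M_r$ depends on $Y$ through $r$, so the period $N$ might seem to depend on
$Y$ as well. It can be chosen not to. For Cayley graphs, the existence of a common
denominator is due to Epstein, Iano-Fletcher and Zwick \cite{EIZ}.

\begin{proposition}[Common denominator]\label{common}
For $r\ge\delta$ we have $\det(I-tM_r)=\det(I-tM_\delta)$. Hence
$(1-t)\det(I-tM_\delta)\,b_Y(t)$ is a polynomial for every $Y$.
\end{proposition}

\begin{proof}
Call types {\em coarse} or {\em fine} according as they are defined by truncating at
$\delta$ or at $r$. The fine type determines the coarse type. On functions of the type,
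both matrices act by $(Mf)(v)=\sum f(w)/p(w)$, summed over the children $w$ of $v$. So the
functions of the coarse type form an $M_r$-invariant subspace $V$, on which $M_r$ acts as
$M_\delta$. It suffices to show that the image of $M_r^r$ lies in $V$, for then $M_r$ is
nilpotent on the quotient by $V$.

Let $v=v_0,\dots,v_r=w$ be a path in which each vertex is a child of the one before. Then
\begin{equation}\label{forget}
\min\{(x|z)_w,r\}=\min\bigl\{\min\{(x|z)_v,\delta\}+(v|z)_w,\ r\bigr\}.
\end{equation}
If $(x|z)_v\le\delta$, this follows from \eqref{cocycle}. Otherwise \eqref{four} and
$(x|w)_v=0$ give $(w|z)_v\le\delta$. Then $(v|z)_w\ge r-\delta$, and both sides equal $r$.

Now $(M_r^rf)(v)$ is the sum of $f(v_r)/(p(v_1)\cdots p(v_r))$ over all such paths. By
Lemma~\ref{children}, a coarse matching of $v$ with $v'$ takes these paths bijectively to
the corresponding paths from $v'$, and preserves each $p(v_i)$. By \eqref{forget} it is a
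fine matching of their endpoints. Hence $M_r^rf\in V$.
\end{proof}

Let $G$ be an infinite group with finite symmetric generating set $S$, and let $X$ be its
Cayley graph with edges labeled by $S$. Saito's space $\Omega(G,S)$ can be identified with
the set of accumulation points, in the product topology, of the vectors
$\bigl(A(Y,X_n)/|X_n|\bigr)_Y$; see \cite[\S2]{Sa3}. Here $Y$ runs over the isomorphism
classes of finite connected labeled full subgraphs of $X$, and $A(Y,X_n)$ is the number of
copies of $Y$ in $X_n$. The last assertion below is \cite[\S12, Conjecture~4]{Sa}, as
stated in \cite[Conjecture~5.1]{CF}.

\begin{corollary}
For each hyperbolike $X$ there is an $N$ such that, for every finite connected $Y$, the
ratio $(Y|X_n)/|X_n|$ converges along each residue class mod $N$. If $G$ is hyperbolic,
then $\Omega(G,S)$ is finite.
\end{corollary}

\begin{proof}
By Proposition~\ref{common} the poles of all the series $b_Y$ lie in one finite set, so a
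single $N$ serves in \eqref{asymptotic}. By \eqref{compare} the exponent $k$ is the same
for $Y$ as for a point. This proves the first assertion. The proofs of
\eqref{formula}, \eqref{asymptotic} and Proposition~\ref{common} are unchanged if we
replace $\Aut(X)$ by $G$ and count only label-preserving embeddings. The number of these
is $A(Y,X_n)$ times the number of label-preserving automorphisms of $Y$, so the vectors
defining $\Omega(G,S)$ also converge along each residue class of a fixed modulus.
\end{proof}

\end{document}
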